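# A short proof of the canonical active bijection for oriented matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gioan and Las Vergnas attach to every oriented matroid on a linearly ordered set a basis, its active basis. They prove that this gives a bijection between activity classes of reorientations and bases, and that the bijection preserves active filtrations. Their proof combines three separate theorems: a bijection for bounded regions, a decomposition of bases, and a decomposition of oriented matroids. We prove the whole result without assuming any of the three. A filtration is recorded as an integer-valued function, which for a basis is given by a min/max recursion. One application of orthogonality gives a lemma on signs. Together with the painting lemma, it shows both that filtrations are preserved and that the active basis is unique. Existence follows by counting the subsets of the ground set. The theorem on fully optimal bases, the decomposition of oriented matroids and the refined active bijection are consequences.

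## 1. Introduction and overview

For an oriented matroid $M$ on a linearly ordered set $E$, the Tutte polynomial has two expansions:
$$t(M;x,y)=\sum_{\iota,\varepsilon}b_{\iota,\varepsilon}\,x^\iota y^\varepsilon=\sum_{\iota,\varepsilon}o_{\iota,\varepsilon}\Big(\frac x2\Big)^\iota\Big(\frac y2\Big)^\varepsilon .$$
The first, due to Tutte [13] and Crapo [4], counts bases by their activities. The second, due to Las Vergnas [12], counts reorientations by theirs. The canonical active bijection explains the identity $o_{\iota,\varepsilon}=2^{\iota+\varepsilon}b_{\iota,\varepsilon}$ by matching each basis with a class of $2^{\iota+\varepsilon}$ reorientations. The main theorem about it is [9, Theorem 6.4], which is Theorem 5.3 below.

We begin with earlier work. The proof in [9] has three components.

- Every bounded region has a unique fully optimal basis, and this gives a bijection onto the uniactive internal bases. This is the main theorem of [7] (see [6] for graphs), and it rests on the Crescent Lemma of that paper.
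- Every basis splits into uniactive bases of minors. This is the main theorem of [8].
- Every ordered oriented matroid splits into bounded and dual-bounded minors. This is proved in [9, Section 4] by induction on minors, using conformal composition.

The account for graphs [10] and the algorithms of [11] also take the first component as an input. Backman, Santos and Yuen [1] use oriented matroid programming to construct bijections from generic extensions and liftings, and they relate these to the bounded case. Ding [5] constructs related bijections for regular matroids.

We proceed in a different order. We start from a sign criterion on an arbitrary basis, and call the basis *adapted* to $M$ when the criterion holds. Lemma 4.2 says that an adapted basis forces one particular sign in certain circuits and cocircuits. Three short steps follow.

1. Applied to positive circuits and cocircuits, the lemma shows that an adapted basis has the active filtration of $M$.
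2. Applied to a circuit or cocircuit and to its opposite, the lemma shows that $M$ has at most one adapted basis.
3. A basis with $k$ active elements is adapted to $2^k$ reorientations. These numbers add up to $2^{|E|}$, so every reorientation has an adapted basis.

Thus the bounded case needs no separate treatment, and the decomposition of oriented matroids needs no separate proof. These steps use no composition of covectors, no linear programming and no enumeration of regions. The formula of Las Vergnas is obtained along the way.

Section 3 encodes filtrations, and Section 4 contains the argument just described. Section 5 identifies the adapted basis with the active basis under each of its definitions. Section 6 derives the refined bijection, and Section 7 gives an example. Borrowed ideas are credited at the start of the section where they are used.

## 2. Preliminaries

### 2.1. Generalities

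Ground sets are finite sets of positive integers with their natural order. We write $M(F)$ for the restriction to $F$, $M/F$ for the contraction, and $M^*$ for the dual. Circuits and cocircuits are signed. The sign of $e$ in $X$ is $X(e)\in\{+,-,0\}$, and set operations on $X$ refer to its support. As in [9], the reorientations $-_AM$ are indexed by the subsets $A\subseteq E$, so there are $2^{|E|}$ of them.

Besides the definitions of duals and minors, we use two basic properties of oriented matroids [3], [2, Section 3.4].

**Orthogonality.** If a circuit and a cocircuit meet, then they have opposite signs at some common element.

**Painting.** Let $E=P\uplus N\uplus U\uplus W$ and $e\in P\cup N$. Consider the signed sets that contain $e$, have no negative element in $P$, and have no positive element in $N$. Among them there is either a circuit avoiding $W$ or a cocircuit avoiding $U$, but not both.

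Taking $P=E$, each element lies in a positive circuit or in a positive cocircuit, but not in both.

### 2.2. Fundamental graphs and basis activities

Let $B$ be a basis. Write $K_e$ for the fundamental cocircuit of $e$ if $e\in B$, and for its fundamental circuit if $e\notin B$, signed so that $K_e(e)=+$. The elements of $K_e\setminus\{e\}$ are the *neighbours* of $e$. This relation is symmetric and defines the *fundamental graph*, which is bipartite with sides $B$ and $E\setminus B$. For neighbours $e,f$ we have $K_e\cap K_f=\{e,f\}$, so orthogonality gives
$$K_e(f)=-K_f(e).\tag{1}$$
The basis $E\setminus B$ of $M^*$ has the same signed sets $K_e$.

An element is *active* for $B$ if it has no smaller neighbour, and *inactive* otherwise. The active elements in $B$ form $\mathrm{Int}(B)$, those outside $B$ form $\mathrm{Ext}(B)$, and $\mathrm{Act}(B)$ is the union of the two sets. The basis is *internal* if $\mathrm{Ext}(B)=\emptyset$, *external* if $\mathrm{Int}(B)=\emptyset$, and *uniactive* if $\mathrm{Act}(B)=\{\min E\}$.

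**Observation 2.1.** *Suppose that $B\cap F$ spans $F$, that is, no edge joins $F\setminus B$ to $B\setminus F$. Then $B\cap F$ is a basis of $M(F)$ and $B\setminus F$ is a basis of $M/F$. In each minor, the fundamental circuits and cocircuits are the restrictions of the $K_e$ to its ground set.*

*Proof.* The first assertion is standard. For $e\in F\setminus B$, the circuit $K_e$ lies in $F$, so it is a circuit of $M(F)$. For $b\in B\setminus F$, the cocircuit $K_b$ avoids $F$, so it is a cocircuit of $M/F$. In each minor, these determine the other fundamental sets by (1). ∎

**Lemma 2.2** (Crapo [4]). *The intervals $[B\setminus \mathrm{Int}(B),\,B\cup \mathrm{Ext}(B)]$, over all bases $B$, partition $2^E$. In particular, $\sum_B2^{|\mathrm{Act}(B)|}=2^{|E|}$.*

*Proof.* Use induction on $|E|$, the empty case being clear. Let $\omega=\max E$. The set $B\setminus\{\omega\}$ is a basis of $M/\omega$ if $\omega\in B$, and of $M\backslash\omega$ otherwise. By Observation 2.1, its active elements are those of $B$ other than $\omega$.

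If $\omega$ is a loop or an isthmus, it is active for every basis. Each interval of $M/\omega=M\backslash\omega$ is then doubled by making $\omega$ optional. Otherwise $\omega$ is never active. The intervals are then those of $M\backslash\omega$, together with those of $M/\omega$ with $\omega$ added to every member. ∎

### 2.3. Oriented matroid activities

Let $O(M)$ be the set of minima of positive circuits, and $O^*(M)$ the set of minima of positive cocircuits. Then $M$ is *acyclic* if $O(M)=\emptyset$, and *totally cyclic* if $O^*(M)=\emptyset$. It is *bounded* if $O(M)=\emptyset$ and $O^*(M)=\{\min E\}$. It is *dual-bounded* if $M^*$ is bounded.

## 3. Filtrations as level functions, and the active filtrations of oriented matroids and of bases

In this section we replace each filtration by a function. The filtrations are those of [8, 9], and recursion (3) is a compact form of the single pass algorithm of [8]. In this form, the recursion itself proves that the active filtration of a basis exists and is unique.

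A *filtration* of $E$ is a chain
$$\emptyset=F'_\varepsilon\subsetneq\dots\subsetneq F'_0=F_c=F_0\subsetneq\dots\subsetneq F_\iota=E$$
in which both $a_k=\min(F_k\setminus F_{k-1})$ and $a'_k=\min(F'_{k-1}\setminus F'_k)$ increase with $k$.

**Definition 3.1.** A *level function* is a map $h:E\to\mathbb Z$ such that, for each of its values $t$, the *level* $E_t=h^{-1}(t)$ has smallest element $|t|$. We call $|t|$ the *root* of that level, and put
$$M_t=M(\{h\le t\})/\{h<t\}.$$

Note that $0<|h(e)|\le e$ for all $e$.

Given a filtration, put $h=a_k$ on $F_k\setminus F_{k-1}$ and $h=-a'_k$ on $F'_{k-1}\setminus F'_k$. This is a bijection from filtrations to level functions. The chain is recovered as the family of sets $\{h\le s\}$, $s\in\mathbb Z$, with $F_c=\{h<0\}$. From now on we identify the two notions.

**Definition 3.2.** The *active filtration of $M$* is the function
$$h_M(e)=\begin{cases}\ \ \,\max\{\min D: D\ni e\text{ a positive cocircuit}\}&\text{if such a $D$ exists,}\\ -\max\{\min C: C\ni e\text{ a positive circuit}\}&\text{otherwise.}\end{cases}$$
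Its levels form the *active partition* of $M$. The *activity class* of $M$ consists of the reorientations of $M$ on unions of these levels.

If $h_M(e)=t$, a circuit or cocircuit attaining the maximum shows that $|t|\le e$ and $h_M(|t|)=t$. Hence $h_M$ is a level function, and
$$O^*(M)=\{e:h_M(e)=e\},\qquad O(M)=\{e:h_M(e)=-e\}.\tag{2}$$
For $a>0$, the set $\{h_M\ge a\}$ is the union of the positive cocircuits with minimum at least $a$. Likewise, $\{h_M\le -a\}$ is the union of the positive circuits with minimum at least $a$. So Definition 3.2 agrees with [9, Definition 4.1].

**Proposition 3.3.** *Let $B$ be a basis of $M$. There is exactly one level function $h$ such that each $B\cap E_t$ is a uniactive basis of $M_t$, internal for $t>0$ and external for $t<0$. It is characterized by the following two conditions.*

- **(a)** *If $b\in B$ and $e\notin B$ are neighbours, then $h(b)\le h(e)$.*
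- **(b)** *If $e$ has no smaller neighbour in its own level, then $h(e)=e$ when $e\in B$, and $h(e)=-e$ when $e\notin B$.*

*It is computed by*
$$h(e)=\begin{cases}\min\big(\{e\}\cup\{h(f):f\in K_e,\ f<e\}\big)&\text{if }e\in B,\\ \max\big(\{-e\}\cup\{h(f):f\in K_e,\ f<e\}\big)&\text{if }e\notin B.\end{cases}\tag{3}$$
*Every inactive element has a smaller neighbour in its own level, and*
$$\mathrm{Int}(B)=\{e:h(e)=e\},\qquad \mathrm{Ext}(B)=\{e:h(e)=-e\}.\tag{4}$$

*Proof.* Let $h$ be a level function. If each $B\cap E_t$ is a basis of $M_t$, adding ranks shows that $B\cap\{h\le t\}$ spans $\{h\le t\}$ for every $t$. This is (a). Conversely, under (a), Observation 2.1 shows that $B\cap E_t$ is a basis of $M_t$ whose fundamental graph is the subgraph induced on $E_t$. Condition (b) then says exactly that these bases are uniactive of the required kinds.

Suppose that a level function satisfies (a) and (b). By (a) and $|h(e)|\le e$, the number $h(e)$ is a lower bound for the set in (3) if $e\in B$, and an upper bound if $e\notin B$. By (b), it belongs to that set. So (3) holds, and (3) has only one solution.

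Conversely, let $h$ be the solution of (3). Applying (3) to the larger of two neighbours gives (a), and (b) holds because the extremum is attained. By (b), the smallest element $e$ of any fibre has $|h(e)|=e$. So $h$ is a level function.

Finally, if $e$ is active, (3) gives $h(e)=e$ or $h(e)=-e$, according as $e\in B$ or not. If $e$ has a smaller neighbour $f$, then $|h(f)|\le f<e$, so the term $\pm e$ is not the extremum in (3). Hence $e$ has a smaller neighbour in its level, and it is not a root. ∎

We denote this function by $h_B$ and call it the *active filtration of $B$*. Each level induces a connected subgraph, so each $M_t$ is connected. Thus $h_B$ is a connected filtration in the sense of [9], and it is the one specified in [9, Definition 3.4]. It depends only on $B$ and the underlying matroid.

Replacing $(M,B)$ by $(M^*,E\setminus B)$ changes $h_M$ and $h_B$ into their negatives.

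## 4. The sign lemma, and existence and uniqueness of the adapted basis

This section is the core of the proof. The criterion in Definition 4.1 is due to Gioan and Las Vergnas. It is the sign pattern produced by the algorithm of [9, Theorem 6.9], which is deduced there from the main theorem. We take it as the starting point instead.

Lemma 4.2 is a level-by-level analogue of the property that defines Ding's triangulating signatures. The comparison of two bases by painting also has a counterpart in his work on regular matroids [5]. Constructing the bijection from bases towards reorientations goes back to the bounded case [6, 7]. There the two sides have equal size by the enumeration of bounded regions, whereas here Lemma 2.2 suffices.

**Definition 4.1.** Let $B$ be a basis. The *parent* $\pi(e)$ of an inactive element $e$ is its smallest neighbour in the same level of $h_B$. Thus $\pi(e)<e$. The basis $B$ is *adapted* to $M$ if, for every inactive $e$,
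$$K_e(\pi(e))=-,\qquad\text{or equivalently, by (1),}\qquad K_{\pi(e)}(e)=+.$$

The definition is self-dual: $B$ is adapted to $M$ if and only if $E\setminus B$ is adapted to $M^*$.

**Lemma 4.2** (Sign lemma). *Let $B$ be adapted to $M$, with levels $E_t$.*

1. *Let $C$ be a circuit, $E_t$ the highest level that it meets, and $m=\min(C\cap E_t)$. If $C$ has no negative element in $E_t\setminus B$, then $C(m)=-$ or $m=-t$.*
2. *Let $D$ be a cocircuit, $E_t$ the lowest level that it meets, and $m=\min(D\cap E_t)$. If $D$ has no negative element in $E_t\cap B$, then $D(m)=-$ or $m=t$.*

*Proof.* The two statements are dual, so we prove the first. Assume $m\neq-t$. Then every element of $(C\cap E_t)\setminus B$ has a parent. Indeed, by (4), an active one would equal $-t$, so it would be the root of $E_t$ and hence equal to $m$.

Let $b$ be the smallest element of $B\cap E_t$ such that $K_b$ meets $C$. It exists and $b\le m$, because $m$ qualifies if $m\in B$, and $\pi(m)$ qualifies otherwise. By orthogonality, $K_b$ and $C$ have opposite signs at some element $f$. By (a), $h_B(f)\ge t$, so $f\in C\cap E_t$.

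Suppose $f\ne b$. Then $f\notin B$, and the minimality of $b$ gives $\pi(f)=b$. So $K_b(f)=+$ and $C(f)=-$, contrary to the hypothesis. Therefore $f=b$ and $C(b)=-$. Since $b\in C\cap E_t$ and $b\le m$, we have $b=m$. ∎

**Proposition 4.3.** *If $B$ is adapted to $M$, then $h_B=h_M$.*

*Proof.* Write $h=h_B$. By duality, it suffices to consider an element $e$ with $t=h(e)>0$.

The highest level met by a circuit through $e$ has value at least $t>0$. By Lemma 4.2(1), every such circuit has a negative element in that level, hence in $\{h\ge t\}$. Painting with $P=\{h\ge t\}$ and $U=\{h<t\}$ therefore gives a positive cocircuit through $e$ contained in $\{h\ge t\}$. All its elements are at least $t$, so $h_M(e)\ge t$.

Now let $D$ be any positive cocircuit through $e$, and let $E_s$ be the lowest level it meets. Lemma 4.2(2) gives $s\in D$. Hence $\min D\le s\le t$, and so $h_M(e)\le t$. ∎

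**Proposition 4.4.** *At most one basis is adapted to $M$.*

*Proof.* Let $B\neq B'$ be adapted. By Proposition 4.3, they have the same level function $h$. Choose $e\in B\triangle B'$, put $t=h(e)$, and paint
$$\begin{aligned}P&=E_t\cap(B'\setminus B),& U&=\{h<t\}\cup(E_t\cap B\cap B'),\\ N&=E_t\cap(B\setminus B'),& W&=\{h>t\}\cup\big(E_t\setminus(B\cup B')\big).\end{aligned}$$

Suppose that painting gives a circuit $C$ through $e$ avoiding $W$. Its highest level is $E_t$. Let $m=\min(C\cap E_t)$. Then $m\ne-t$, since otherwise (4) would put $m$ outside both bases, hence in $W$. Now $C$ has no negative element in $E_t\setminus B$, and $-C$ has none in $E_t\setminus B'$. Applying Lemma 4.2(1) to $(B,C)$ and to $(B',-C)$ gives both $C(m)=-$ and $C(m)=+$, a contradiction.

Otherwise, painting gives a cocircuit $D$ through $e$ avoiding $U$. Its lowest level is $E_t$. The element $m=\min(D\cap E_t)$ differs from $t$, since otherwise (4) would put it in $U$. Applying Lemma 4.2(2) to $(B',D)$ and to $(B,-D)$ gives the same contradiction. ∎

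For a basis $B$, let $R(B)=\{A\subseteq E: B\text{ is adapted to }-_AM\}$.

**Theorem 4.5.** *Each $R(B)$ is nonempty, and its members are obtained from any one of them by symmetric difference with the unions of levels of $h_B$. The sets $R(B)$ partition $2^E$. In particular, every ordered oriented matroid has exactly one adapted basis.*

*Proof.* Levels and parents do not change under reorientation. Reorienting $A$ multiplies $K_e(\pi(e))$ by $(-1)^{|A\cap\{e,\pi(e)\}|}$. So the condition $A\in R(B)$ prescribes the parity of $|A\cap\{e,\pi(e)\}|$ for each inactive $e$.

On each level, the pairs $\{e,\pi(e)\}$ form a spanning tree, because every element other than the root has one parent, which is smaller. The parity conditions thus have exactly two solutions on each level, and these are complementary. This proves the first assertion and shows that $|R(B)|=2^{|\mathrm{Act}(B)|}$.

The sets $R(B)$ are disjoint by Proposition 4.4. Their sizes add up to $2^{|E|}$ by Lemma 2.2, so they cover $2^E$. ∎

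## 5. The active basis, and the canonical active bijection between activity classes and bases

Write $\alpha(M)$ for the basis adapted to $M$. We now recall the definitions of the active basis from [9] and check that all of them give $\alpha(M)$.

**Definition 5.1** ([9, Definitions 5.1 and 5.6]). Let $M$ be bounded or dual-bounded, and let $p=\min E$. A basis $B$ is *fully optimal* if:

- $K_e(\min K_e)=-$ for every $e\ne p$;
- $p\in B$ in the bounded case, and $p\notin B$ in the dual-bounded case.

**Definition 5.2** ([9, Definitions 6.1 and 6.2]). Let $\gamma$ assign to each ordered oriented matroid a subset of its ground set. Consider the following rules.

- **(F)** If $M$ is bounded, then $\gamma(M)$ is its fully optimal basis.
- **(F\*)** If $M$ is dual-bounded, then $\gamma(M)$ is its fully optimal basis.
- **(D)** $\gamma(M^*)=E\setminus\gamma(M)$.

Consider also four *splitting rules*. Each requires $\gamma(M)=\gamma(M(F))\uplus\gamma(M/F)$ for the indicated sets $F$.

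- **(I)** $E\setminus F$ is the union of the positive cocircuits whose minimum is the greatest element of $O^*(M)$.
- **(I\*)** $F$ is the union of the positive circuits whose minimum is the greatest element of $O(M)$.
- **(I₊)** For some $a\in E$, $E\setminus F$ is the union of the positive cocircuits with minimum greater than $a$.
- **(I₊\*)** For some $a\in E$, $F$ is the union of the positive circuits with minimum greater than $a$.

A *defining system* consists of (D), one of (F) and (F\*), and one splitting rule.

**Theorem 5.3** (Gioan and Las Vergnas [9, Theorem 6.4]). *Let $M$ be an oriented matroid on a linearly ordered set $E$.*

1. *Every bounded or dual-bounded oriented matroid has a unique fully optimal basis, namely its image under $\alpha$. The minors $M_t$ of the active filtration of $M$ are bounded for $t>0$ and dual-bounded for $t<0$, and*
$$\alpha(M)=\biguplus_t\alpha(M_t).\tag{5}$$
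*Moreover, $\alpha$ is the unique solution of each defining system. Hence these systems and formula (5), which is [9, Definition 6.3], are valid and equivalent definitions of the active basis.*
2. *The set $\alpha(M)$ is a basis with the same active filtration and partition as $M$. In particular, $\mathrm{Int}(\alpha(M))=O^*(M)$ and $\mathrm{Ext}(\alpha(M))=O(M)$.*
3. *With $\iota=|O^*(M)|$ and $\varepsilon=|O(M)|$, all $2^{\iota+\varepsilon}$ reorientations in the activity class of $M$ have active basis $\alpha(M)$.*
4. *The activity classes partition the reorientations of $M$, and $\alpha$ induces a bijection from these classes onto the bases of $M$.*
5. *This bijection has the following restrictions.*

| Activity classes | Bases | Number |
|---|---|---|
| all | all | $t(M;1,1)$ |
| acyclic | internal | $t(M;1,0)$ |
| totally cyclic | external | $t(M;0,1)$ |
| pairs of opposite bounded reorientations | uniactive internal | $b_{1,0}=\beta(M)$ |
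| pairs of opposite dual-bounded reorientations | uniactive external | $b_{0,1}=\beta(M^*)$ |

*Proof.* Part 2 is Proposition 4.3 together with (2) and (4). If $A\in R(B)$, the levels of $h_B$ form the active partition of $-_AM$. So, by Theorem 4.5, $R(B)$ is the activity class of $-_AM$, and parts 3 and 4 follow. Part 5 follows from parts 2 and 4, the numbers being read from the basis expansion of $t(M;x,y)$. It remains to prove part 1.

*One level.* By (2), $M$ is bounded exactly when $h_M\equiv p$, and dual-bounded exactly when $h_M\equiv-p$, where $p=\min E$. For a basis with a single level, $\pi(e)=\min K_e$ for all $e\neq p$. So in these two cases $\alpha(M)$ is fully optimal, by part 2. Conversely, a fully optimal basis has no active element other than $p$. It therefore has a single level and is adapted, so it equals $\alpha(M)$.

*Splitting.* Let $B=\alpha(M)$, $h=h_B=h_M$, and $F=\{h\le s\}$ for an integer $s$. By (a), Observation 2.1 applies to $F$. The restrictions of $h$ to $F$ and to $E\setminus F$ satisfy (a) and (b) for the bases $B\cap F$ and $B\setminus F$, so they are the active filtrations of these bases. Parents and signs are unchanged, so both bases are adapted:
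$$\alpha(M(F))=B\cap F,\qquad\alpha(M/F)=B\setminus F.$$
Applying this twice gives $\alpha(M_t)=B\cap E_t$, with constant level function $t$. This proves (5). By Proposition 4.3 it also gives $h_{M_t}\equiv t$, so $M_t$ is bounded or dual-bounded as claimed.

*Defining systems.* Every set $F$ in a splitting rule has the form $\{h_M\le s\}$, and Definition 4.1 is self-dual. So $\alpha$ obeys all the rules.

Let $\gamma$ solve one defining system. We show that $\gamma(M)=\alpha(M)$ by induction on $|E|$, the empty case being clear. By (D), we may replace $M$ by $M^*$ whenever convenient. If $h_M$ has one level, the claim follows from (F) or (F\*).

Otherwise let $r$ be the greatest root, so that $r>\min E$. After dualizing if necessary, $r\in O^*(M)$ if the splitting rule concerns cocircuits, and $r\in O(M)$ if it concerns circuits. The level of $r$ is then a union of the kind named in the rule. For (I₊) and (I₊\*), take for $a$ the predecessor of $r$ in $E$, or $r$ itself if "greater than" is read weakly. Thus $\gamma$ and $\alpha$ split along the same set $F$, with $\emptyset\ne F\ne E$, and induction finishes the proof. ∎

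**Remark 5.4.** Parts 2 to 4 give $o_{\iota,\varepsilon}=2^{\iota+\varepsilon}b_{\iota,\varepsilon}$, and hence the formula of Las Vergnas.

The uniqueness statement of [9, Theorem 4.4] also follows. Let $h$ be a level function whose minors $M_t$ are bounded for $t>0$ and dual-bounded for $t<0$. The union $B$ of their fully optimal bases is a basis of $M$. It has $h_B=h$ by Proposition 3.3, and it is adapted by Observation 2.1. So $h=h_M$.

In the case of one level, [9, Section 5] allows two further descriptions of the active basis, both from [7]. For completeness, we check these too. Recall that the composition of a sequence of signed sets gives each element its first nonzero sign.

**Proposition 5.5.** *Let $M$ be bounded with $|E|>1$, and let $p<p'$ be the two smallest elements of $E$.*

1. *(Adjacency and dual-adjacency.) Let $B$ be a uniactive internal basis. Let $X$ be the composition of the $K_b$, $b\in B$, and $Y$ the composition of the $K_e$, $e\notin B$, both in increasing order. Then $B$ is fully optimal if and only if $X$ is positive on $E$, and $Y$ is positive on $E\setminus\{p\}$ and negative at $p$.*
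2. *(Active duality.) The reorientation $-_pM$ is dual-bounded, and $\alpha(-_pM)=(\alpha(M)\setminus\{p\})\cup\{p'\}$.*

*Proof.* For a uniactive internal basis $B$ we have $\pi(p')=p$, so $p'$ is the smallest element outside $B$.

(1) An element $e\neq p$ is positive in the composition that includes $K_e$, and it has sign $K_{\pi(e)}(e)$ in the other. So $B$ is fully optimal exactly when $X$ and $Y$ are positive on $E\setminus\{p\}$. In that case we also have $X(p)=+$ and $Y(p)=K_{p'}(p)=-$.

(2) Let $B=\alpha(M)$. Since $p$ and $p'$ are neighbours, $B'=(B\setminus\{p\})\cup\{p'\}$ is a basis. Every neighbour of $p$ has parent $p$, so $K_p$ is positive. Every neighbour of $p'$ other than $p$ has parent $p'$, and $K_{p'}(p)=-$, so $K_{p'}$ becomes a positive circuit of $-_pM$.

Let $K'_e$ denote the fundamental sets of $B'$ in $-_pM$. We claim that $K'_e(\min K'_e)=-$ for each $e\ne p$.

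- Let $e\notin B'$. The circuit $K'_e$ avoids $p$. If it also avoids $p'$, it equals $K_e$ and the claim holds. Otherwise its minimum is $p'$, and $p'\in K'_e\cap K_p\subseteq\{p',e\}$. Orthogonality gives $K'_e(p')=-$.
- Let $e\in B'$. If the cocircuit $K'_e$ avoids $p$, it lies in $(E\setminus B)\cup\{e\}$. Then $e\in B$ and $K'_e=K_e$, and the claim holds. Otherwise its minimum is $p$, and $p\in K'_e\cap K_{p'}\subseteq\{p,e\}$. Orthogonality in $-_pM$ gives $K'_e(p)=-$.

So $B'$ is uniactive external and adapted to $-_pM$. Proposition 4.3 shows that $-_pM$ is dual-bounded. ∎

The statements for dual-bounded $M$ follow by (D). The description by compositions in [9, Definition 5.2] must be read among uniactive bases, as we have done. For the triangle with circuit $(-,+,+)$, the basis $\{1,2\}$ passes both composition tests but is not uniactive.

## 6. The refined active bijection between reorientations and subsets

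The refinement in [9, Theorem 8.2] now follows by matching the partition of Theorem 4.5 with that of Lemma 2.2. For $A\subseteq E$, put $B=\alpha(-_AM)$ and define
$$\alpha_M(A)=B\,\triangle\,\big(A\cap\mathrm{Act}(B)\big).$$

**Theorem 6.1** (Gioan and Las Vergnas). *The map $\alpha_M$ is a bijection of $2^E$. It carries each activity class onto the interval of its active basis, by an isomorphism of boolean lattices. With $X=\alpha_M(A)$, $O=O(-_AM)$ and $O^*=O^*(-_AM)$, we have*
$$\begin{aligned}\mathrm{Int}(B)\cap X&=O^*\setminus A,&\mathrm{Int}(B)\setminus X&=O^*\cap A,\\ \mathrm{Ext}(B)\setminus X&=O\setminus A,&\mathrm{Ext}(B)\cap X&=O\cap A.\end{aligned}$$
*Furthermore:*

- *$X$ is independent if and only if $O\cap A=\emptyset$, and spanning if and only if $O^*\cap A=\emptyset$;*
- *$X$ lies in an internal basis if and only if $-_AM$ is acyclic, and contains an external basis if and only if $-_AM$ is totally cyclic.*

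*Proof.* Each level contains exactly one active element. So, by Theorem 4.5, the map $A\mapsto A\cap\mathrm{Act}(B)$ identifies $R(B)$ with the boolean lattice of subsets of $\mathrm{Act}(B)$. The map $S\mapsto B\triangle S$ identifies that lattice with the interval of $B$, whose members are indexed by their difference from $B$. Bijectivity follows from Theorem 4.5 and Lemma 2.2. The four identities follow from Theorem 5.3(2).

Two active elements are never neighbours. Hence $K_e\setminus\{e\}\subseteq B\setminus\mathrm{Int}(B)\subseteq X$ for each $e\in\mathrm{Ext}(B)$. If $X$ contains such an $e$, it is dependent, and otherwise $X\subseteq B$. Also, such an $e$ is externally active for every basis containing $X$. So $X$ lies in an internal basis exactly when $\mathrm{Ext}(B)=\emptyset$. The other two equivalences are dual. ∎

The remaining restrictions listed in [9, Theorem 8.2] are conjunctions of these four conditions.

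## 7. An example

Take $K_4$ on vertices $u,v,w,z$, with directed edges
$$1=uv,\quad 2=uw,\quad 3=vw,\quad 4=uz,\quad 5=vz,\quad 6=wz.$$
For the basis $B=146$, the fundamental circuits are $K_2=2\bar46$, $K_3=13\bar46$ and $K_5=1\bar45$, where a bar marks a negative element. Recursion (3) gives
$$\big(h_B(1),\dots,h_B(6)\big)=(1,-2,1,-2,1,-2).$$
The levels are $E_{-2}=246$ and $E_1=135$. The parents are $\pi(3)=\pi(5)=1$ and $\pi(4)=\pi(6)=2$.

A set $A\in R(B)$ must meet each of the pairs $13$, $15$ and $24$ in one element, and the pair $26$ in an even number of elements. Therefore
$$R(B)=\{14,\ 126,\ 345,\ 2356\}.$$
In each of these four reorientations, $246$ is the only positive circuit and $135$ is the only positive cocircuit, in agreement with Proposition 4.3. Since $\mathrm{Act}(B)=12$, the refined bijection sends them to $46$, $246$, $146$ and $1246$, respectively.
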